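# A short proof of the dimension bound for $s$-Nikodým sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski, Goering and Orponen proved that a planar Borel set whose every point is linearly accessible by an $s$-dimensional family of lines has Hausdorff dimension at most $2-s$. We give a short proof of this theorem and of its stronger almost-everywhere form. The proof rests on Frostman's lemma and one application of Plancherel's theorem. It also shows that the non-exceptional lines meet the set in positive dimension.

## 1. Introduction

Write $\dim$ for Hausdorff dimension. For $s\in[0,1]$, a Borel set $N\subset\mathbb R^2$ is an *$s$-Nikodým set* if, for every $x\in N$, the directions of the lines $\ell$ with $N\cap \ell=\{x\}$ form a set of dimension at least $s$.

**Theorem 1** (Dąbrowski–Goering–Orponen [DGO, Theorem 1.1]). *Every $s$-Nikodým set $N$ satisfies $\dim N\le 2-s$.*

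For $\theta\in[0,1]$, put $e_\theta=(\cos\pi\theta,\sin\pi\theta)$, and let $\ell_{x,\theta}$ be the line through $x$ perpendicular to $e_\theta$. Given a compact set $K\subset \mathbb R^2$ and $x\in K$, put
$$E_x=\{\theta\in[0,1]:\ \dim(K\cap\ell_{x,\theta})=0\}.$$
We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $t\in[1,2]$ and let $K\subset\mathbb R^2$ be compact. Then $\dim E_x\le 2-t$ for $\mathcal H^t$-almost every $x\in K$.*

No finiteness assumption is made on $\mathcal H^t(K)$. Theorem 2 contains [DGO, Theorem 1.3], which is the same assertion for the smaller sets $\{\theta: K\cap\ell_{x,\theta}=\{x\}\}$.

### Previous work

Nikodým [Ni] constructed a set of full measure in the unit square whose every point is accessible by a line. Davies [Da] obtained uncountably many such lines at every point. Marstrand's slicing theorem [Mar] gives $\dim N\le1$ if the accessible directions have positive length at every point. Orponen's exceptional set estimate [Or] gives Theorem 1 when the same directions work at every point.

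The only proof of the general case that I know is that of [DGO, Sections 3–8 and Appendix A]. It uses Sobolev estimates for X-ray measures, a quantitative Furstenberg set estimate, the Fu–Ren incidence theorem, a bipartite subgraph argument, uniform sets and their branching functions, and Szemerédi's theorem. Cohen, Pohoata and Zakharov [CPZ] independently proved a related discretised incidence bound, also through uniform sets and branching functions. They note that it is weaker than the bound of [DGO].

### What is new

The main contribution is the proof, which uses none of these tools. Three observations replace them.

1. **Pigeonhole first, then zoom in.** We prove one inequality, Proposition 3, for every analytic set $X\subset K$ of positive $\mathcal H^t$ measure, with a constant independent of $X$. We can therefore control the dependence of $E_x$ on $x$ by a countable decomposition, at no cost. There is no search for a good scale.
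2. **Use a relative error threshold.** We compare the change in the density of a tube between consecutive scales with one plus that density. The $L^2$ estimate then bounds the total *mass* of the bad tubes directly, so heavy tubes need no separate treatment.
3. **Sum the $L^2$ estimate over all dyadic squares.** This costs only a constant factor. It prevents the mass of a good tube from concentrating at one point.

The third observation also gives the positive-dimensional slices in Theorem 2. We do not settle [DGO, Question 1], which asks for slices of dimension at least $t-1$.

Several ideas are borrowed. Combining a lower bound at one coarse scale with an $L^2$ comparison of consecutive scales goes back to Roth [Ro]. It is closely related to the high–low method [GSW], and it underlies both [DGO] and [CPZ]. Those two papers also get the coarse lower bound by making the direction sets nearly independent of the point, and [CPZ] zooms into a region of maximal density. The Fourier computation in Step 2 below is the classical one from projection theory [Ka, Fa].

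### Standard facts

The Hausdorff content $\mathcal H^\alpha_\infty(A)$, for $\alpha>0$, is the infimum of $\sum_i(\operatorname{diam}U_i)^\alpha$ over countable open covers $\{U_i\}$ of $A$. It is subadditive and has the same null sets as $\mathcal H^\alpha$. Analytic sets are the continuous images of Borel subsets of Polish spaces. Finite intersections of analytic sets are analytic [Ke, §14]. We also use three textbook results.

* **Frostman's lemma** [Ca, §II], [BP, Appendix B]. If $A\subset\mathbb R^d$ is analytic and $\mathcal H^\alpha(A)>0$, then there is a nonzero finite Borel measure $\mu$, with compact support contained in $A$, such that $\mu(B(x,r))\le r^\alpha$ for all $x$ and $r$.
* **The mass distribution principle.** If a nonzero finite Borel measure satisfies $\mu(B(x,r))\le Cr^\alpha$ for all $x$ and all $r\le r_0$, then $\mathcal H^\alpha_\infty(\operatorname{spt}\mu)>0$.
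* **The energy formula** [Mat, Theorem 3.10]. If $\mu$ is a finite compactly supported measure on $\mathbb R^2$ and $0<\tau<2$, then
$$\int|\widehat\mu(\xi)|^2|\xi|^{\tau-2}\,d\xi=c_\tau\iint|y-z|^{-\tau}\,d\mu(y)\,d\mu(z).$$

By the first two, a Borel set of dimension greater than $\alpha$ has a compact subset of positive $\mathcal H^\alpha_\infty$ content.

## 2. Reduction to one inequality

Fix $t\in(1,2]$ and $s\in(2-t,1]$, and put
$$\eta=\frac{s+t-2}{6},\qquad\text{so that}\quad 0<\eta<t-1.$$
Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $s$ and $t$. The scales $\delta$ and $\Delta$ always belong to $\{1,\frac12,\frac14,\dots\}$. Let $\mathcal J_\Delta$ be the family of closed dyadic subintervals of $[0,1]$ of length $\Delta$.

**Proposition 3.** *There are $C_0,\Delta_0>0$, depending only on $s$ and $t$, with the following property. If $K\subset\mathbb R^2$ is compact, $X\subset K$ is analytic with $\mathcal H^t(X)>0$, and $\Delta\le\Delta_0$, then*
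$$\sum_{J\in\mathcal J_\Delta}\ \inf_{x\in X}\mathcal H^s_\infty(E_x\cap J)\le C_0\Delta^\eta .$$

**Proof of Theorem 2.** The case $t=1$ is trivial, so let $t$ and $s$ be as above. For a closed interval $J\subset[0,1]$ and $w\ge0$, put
$$A(J,w)=\{x\in K:\ E_x\cap J\text{ contains a compact set }F\text{ with }\mathcal H^s_\infty(F)\ge w\}.$$

We first check measurability. Since $K$ is compact, an open cover of $K\cap\ell$ also covers $K\cap\ell'$ for all lines $\ell'$ near $\ell$. Hence the sets
$$U_k=\{(x,\theta):\ \mathcal H^{1/k}_\infty(K\cap\ell_{x,\theta})<1/k\},\qquad k\ge1,$$
are open in $K\times[0,1]$. Their intersection is $\{(x,\theta):\theta\in E_x\}$, so each $E_x$ is Borel. Now let $F$ range over the Polish space of compact subsets of $J$. The condition $\{x\}\times F\subset U_k$ is open in $(x,F)$, and the condition $\mathcal H^s_\infty(F)\ge w$ is closed. Thus $A(J,w)$ is the projection of a Borel set, and is analytic.

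Consider all sets of the form
$$X=\bigcap_{J\in\mathcal J_\Delta}A(J,w_J),\qquad\text{where }\ \Delta\le\Delta_0,\quad w_J\in\mathbb Q_{\ge0},\quad \sum_{J} w_J>C_0\Delta^\eta .$$
There are countably many of them, and each is $\mathcal H^t$-null by Proposition 3.

These sets cover $\{x\in K:\dim E_x>s\}$. Indeed, if $\dim E_x>s$, take a compact $F\subset E_x$ with $\mathcal H^s_\infty(F)>0$. Choose $\Delta\le\Delta_0$ so small that
$$C_0\Delta^\eta<\mathcal H^s_\infty(F)\le\sum_{J\in\mathcal J_\Delta}\mathcal H^s_\infty(F\cap J).$$
Then choose rationals $0\le w_J\le\mathcal H^s_\infty(F\cap J)$ whose sum still exceeds $C_0\Delta^\eta$. The corresponding set $X$ contains $x$.

Hence $\dim E_x\le s$ for $\mathcal H^t$-almost every $x\in K$. Let $s$ decrease to $2-t$ along a sequence. ∎

**Proof of Theorem 1.** Suppose that $N$ is an $s$-Nikodým set with $\dim N>2-s$. Choose $t\in(2-s,\dim N)$ and a compact $K\subset N$ with $\mathcal H^t(K)>0$. A line meeting $N$ only at $x\in K$ also meets $K$ only at $x$. So $\dim E_x\ge s>2-t$ for every $x\in K$, contradicting Theorem 2. ∎

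## 3. Proof of Proposition 3

### Setup

**Zooming in.** Dyadic squares in the plane are taken half-open, and $r(Q)$ denotes the side length of $Q$. Frostman's lemma gives a measure $\mu_0$, with compact support in $X$, for which the supremum of $\mu_0(Q)/r(Q)^t$ over all dyadic squares is positive and finite. Choose a square $Q_0$ attaining at least half of this supremum.

Apply the homothety taking $Q_0$ to $[0,1)^2$ to $K$, to $X$, and to $\mu_0|_{Q_0}/\mu_0(Q_0)$. Homotheties preserve directions and dimensions, so the inequality to be proved is unchanged. We may therefore assume that there is a probability measure $\mu$ on $[0,1)^2$ with $\operatorname{spt}\mu\subset X$ and
$$\mu(Q)\le 2\,r(Q)^t. \tag{1}$$
Here and below, $Q$ ranges over all dyadic subsquares of $[0,1)^2$, including $[0,1)^2$ itself.

**Tube densities.** Let the point $(\theta,b)$ of $\mathcal L=[0,1]\times\mathbb R$ represent the line $\{y:y\cdot e_\theta=b\}$. Thus $\ell_{x,\theta}=(\theta,x\cdot e_\theta)$. Give $\mathcal L$ Lebesgue measure and the distance $\|\ell-\ell'\|=\max(|\theta-\theta'|,|b-b'|)$. For $\ell\in\mathcal L$, define
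$$f^Q_\delta(\ell)=\frac1\delta\int_Q e^{-\operatorname{dist}(y,\ell)/\delta}\,d\mu(y),\qquad f_\delta=f_\delta^{[0,1)^2},\qquad D^Q_\delta=f^Q_{\delta/2}-f^Q_\delta .$$
A *$\delta$-cell* is a closed dyadic square $q\subset\mathcal L$ of side $\delta$. Its *tube* $T_q$ is the compact set of points of $[0,1]^2$ that lie on some line of $q$.

For $y\in[0,1]^2$, the function $\ell\mapsto\operatorname{dist}(y,\ell)=|y\cdot e_\theta-b|$ is $6$-Lipschitz on $\mathcal L$. This has two consequences. First, if $q$ is a $\delta$-cell and $\ell\in q$, then $T_q$ lies within $6\delta$ of $\ell$. Therefore
$$\mu(T_q)\le e^6\,\delta f_\delta(\ell)\qquad\text{for every }\ell\in q. \tag{2}$$
Second,
$$|D^Q_\delta(\ell')-D^Q_\delta(\ell)|\lesssim h f_\delta(\ell)\qquad\text{if }\ \|\ell'-\ell\|\le h\delta,\quad 0<h\le1. \tag{3}$$
Indeed, passing from $\ell$ to $\ell'$ multiplies the integrands of $f^Q_\delta$ and $f^Q_{\delta/2}$ by factors in $[e^{-12h},e^{12h}]$, and both of these functions are at most $2f_\delta$.

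### Step 1. A lower bound at scale $\Delta$

Put $c=e^{-6}/8$. *For each $J\in\mathcal J_\Delta$ there is a Borel set $G_J\subset\operatorname{spt}\mu$ such that*
$$\mu(G_J)\ge\tfrac12\qquad\text{and}\qquad f_\Delta(\ell_{x,\theta})\ge c\quad\text{for all }x\in G_J,\ \theta\in J. \tag{4}$$

The $\Delta$-cells in $J\times\mathbb R$ with nonempty tubes lie in $J\times[-2,2]$, so there are at most $4/\Delta$ of them. If such a cell $q$ contains a line with $f_\Delta(\ell)<c$, then $\mu(T_q)\le\Delta/8$ by (2). Remove the tubes of all these cells from $\operatorname{spt}\mu$. The remaining set $G_J$ satisfies (4).

### Step 2. Bad tubes have little total mass

Call a line $\ell$ *$\delta$-bad* if
$$|D^Q_\delta(\ell)|>\delta^\eta\,(1+f_\delta(\ell))\qquad\text{for some }Q.$$
Let $\mathcal B_\delta$ be the family of $\delta$-cells containing a $\delta$-bad line. *We claim that*
$$\sum_{q\in\mathcal B_\delta}\mu(T_q)\lesssim\delta^{\eta-s}. \tag{5}$$

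Put $\tau=t-\eta\in(1,2)$. The Fourier transform of $u\mapsto e^{-|u|}$ is $m(\rho)=2/(1+4\pi^2\rho^2)$, and
$$|m(\rho/2)-m(\rho)|^2\lesssim\min(1,\rho^4)\le|\rho|^{\tau-1}.$$
The Fourier transform of $b\mapsto f^Q_\delta(\theta,b)$ is $m(\delta\rho)\,\widehat{\mu|_Q}(\rho e_\theta)$. By Plancherel's theorem, polar coordinates and the energy formula,
$$
\begin{aligned}
\int_{\mathcal L}|D^Q_\delta|^2
&\lesssim\delta^{\tau-1}\int_0^1\!\!\int_{\mathbb R}\big|\widehat{\mu|_Q}(\rho e_\theta)\big|^2|\rho|^{\tau-1}\,d\rho\,d\theta\\
&\lesssim\delta^{\tau-1}\int_Q\int_Q\frac{d\mu(z)\,d\mu(y)}{|y-z|^{\tau}}
\ \lesssim\ \delta^{\tau-1}\,\mu(Q)\,r(Q)^{\eta}.
\end{aligned}
$$
The last inequality follows from (1) by summing over dyadic annuli around $y$. The squares of any one generation have total mass $1$, so summing a geometric series gives
$$\int_{\mathcal L}\sum_Q|D^Q_\delta|^2\lesssim\delta^{\tau-1}. \tag{6}$$

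Now let $q\in\mathcal B_\delta$. Choose a $\delta$-bad line $\ell\in q$ and a square $Q$ witnessing this. Apply (3) with $h=c'\delta^\eta$, where $c'>0$ is a sufficiently small constant. It shows that
$$|D^Q_\delta(\ell')|\ge\tfrac12\delta^\eta(1+f_\delta(\ell))$$
for all $\ell'\in q$ with $\|\ell'-\ell\|\le h\delta$. These lines $\ell'$ form a set of area at least $(h\delta)^2$. Using $(1+f_\delta)^2\ge f_\delta$ and then (2), we get
$$\int_q\sum_Q|D^Q_\delta|^2\ \gtrsim\ \delta^{2+4\eta}(1+f_\delta(\ell))^2\ \gtrsim\ \delta^{1+4\eta}\mu(T_q).$$
Distinct $\delta$-cells have disjoint interiors. Summing over $q\in\mathcal B_\delta$ and using (6) therefore gives
$$\sum_{q\in\mathcal B_\delta}\mu(T_q)\lesssim\delta^{\tau-2-4\eta}=\delta^{t-2-5\eta}=\delta^{\eta-s},$$
which is (5).

### Step 3. A line that is never bad has a large slice

*If $\Delta_0$ is small enough, $f_\Delta(\ell)\ge c$, and $\ell$ is not $\delta$-bad for any $\delta\le\Delta$, then $\dim(K\cap\ell)\ge\eta$.*

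In this step all functions are evaluated at $\ell$. Taking $Q=[0,1)^2$ in the definition of a bad line gives
$$1-\delta^\eta\le\frac{1+f_{\delta/2}}{1+f_\delta}\le1+\delta^\eta\qquad(\delta\le\Delta).$$
Multiply these inequalities over consecutive scales, noting that $\sum_{\delta\le\Delta}\delta^\eta\lesssim\Delta^\eta$. We find that $M:=\sup_{\delta\le\Delta}(1+f_\delta)$ is finite, and that
$$1+f_\delta\ge(1+c)\big(1-O(\Delta^\eta)\big)\ge1+c/2\qquad(\delta\le\Delta),$$
provided that $\Delta_0=\Delta_0(s,t)$ is small enough. The number $M$ may depend on $\ell$, which is harmless.

Next let $Q$ have side $r\le\Delta$. By (1), $f^Q_r\le2r^{t-1}\le2r^\eta$. Since $\ell$ is never bad, telescoping gives
$$f^Q_\delta\le f^Q_r+\sum_{j\ge0}|D^Q_{2^{-j}r}|\le 2r^\eta+M\sum_{j\ge0}(2^{-j}r)^\eta\lesssim Mr^\eta\qquad(\delta\le r). \tag{7}$$

Consider the measures
$$d\nu_\delta(y)=\delta^{-1}e^{-\operatorname{dist}(y,\ell)/\delta}\,d\mu(y),\qquad\delta\le\Delta,$$
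on the compact set $K$. Their total masses $f_\delta$ lie in $[c/2,M]$. Hence, along a subsequence $\delta\to0$, they converge weakly to a nonzero measure $\nu$. The densities tend to zero uniformly outside the $\varepsilon$-neighbourhood of $\ell$, for each $\varepsilon>0$, so $\operatorname{spt}\nu\subset K\cap\ell$.

An open disc $B$ of dyadic radius $r\le\Delta$ meets at most nine dyadic squares of side $r$. Since $\nu_\delta(Q)=f^Q_\delta$, estimate (7) gives
$$\nu(B)\le\limsup_{\delta\to0}\nu_\delta(B)\lesssim Mr^\eta.$$
By the mass distribution principle, $\dim(K\cap\ell)\ge\eta$.

### Step 4. Conclusion

Let $J\in\mathcal J_\Delta$, $x\in G_J$ and $\theta\in E_x\cap J$. Then $f_\Delta(\ell_{x,\theta})\ge c$ by (4), while $\dim(K\cap\ell_{x,\theta})=0$. By Step 3, the line $\ell_{x,\theta}$ is $\delta$-bad for some $\delta\le\Delta$. It therefore belongs to a cell $q\in\mathcal B_\delta$ with $q\subset J\times\mathbb R$, and $x\in T_q$.

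Thus $E_x\cap J$ is covered by the projections to the $\theta$-axis of the bad cells in $J\times\mathbb R$ whose tubes contain $x$. Since $G_J\subset X$, for every $x\in G_J$ we have
$$\inf_{x'\in X}\mathcal H^s_\infty(E_{x'}\cap J)\ \le\ \mathcal H^s_\infty(E_x\cap J)\ \le\ \sum_{\delta\le\Delta}\delta^s\sum_{\substack{q\in\mathcal B_\delta\\ q\subset J\times\mathbb R}}\mathbf 1_{T_q}(x).$$
The leftmost term is a constant, and the rightmost is a Borel function of $x$. Integrate these two terms over $G_J$ with respect to $\mu$, use $\mu(G_J)\ge\frac12$, and sum over $J$. Each cell is counted for only one $J$, so (5) gives
$$\frac12\sum_{J\in\mathcal J_\Delta}\inf_{x\in X}\mathcal H^s_\infty(E_x\cap J)\ \le\ \sum_{\delta\le\Delta}\delta^s\sum_{q\in\mathcal B_\delta}\mu(T_q)\ \lesssim\ \sum_{\delta\le\Delta}\delta^\eta\ \lesssim\ \Delta^\eta .$$
This proves Proposition 3, and with it Theorems 1 and 2. ∎
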